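# Deciding Density Elimination for Semilinear Substructural Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the decision problem for density elimination and standard completeness in the extensions of **GMTL**, **GIMTL**, **GUL** and **GIUL** by analytic structural rules. For the two calculi with weakening we give a necessary and sufficient condition, consisting of finitely many derived rules, and show that it is decidable. For the two calculi without weakening the problem is undecidable, and the standard complete extensions are not even recursively enumerable. It is also undecidable over **MTL** if arbitrary axioms are allowed.

**Contents**

1. Introduction
2. Preliminaries
3. The main theorem on small examples
4. Filling of one gap
5. The derived clauses for **GMTL** and **GIMTL**
6. Encoding of a counter program
7. Programs that halt
8. Programs that do not halt
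9. Passage to **GIUL**
10. The proof of Main theorem
11. Final remarks and open problems

References. Appendix: Axioms that are not analytic.

**Notation**

| Symbol | Meaning |
|---|---|
| $\mathbf L+\Sigma$, $\mathbf{GL}+\Sigma$ | an analytic extension and its calculus, Section 2 |
| $\mathrm{St}(b)$, $A_C$, $\pi$ | stabilizer, filling of a gap, projection, Section 4 |
| $\sigma^{X,Y}$, $\partial\Sigma$ | derived clauses, Definition 5.1 |
| (F1)–(F6), $\Sigma_P$ | the conditions and clauses for a program $P$, Sections 6 and 9 |
| $\rho(M)$ | the rotation of $M$, Construction 9.1 |

## 1. Introduction

A fuzzy logic is *standard complete* if it is complete for its algebras on the real interval $[0,1]$. For a long time this property was proved one logic at a time. Jenei and Montagna [17] proved it for **MTL** by embedding countable chains into dense ones, and Esteva, Gispert, Godo and Montagna [13] did the same for the involutive logic **IMTL**.

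A proof-theoretic route uses the density rule of Takeuti and Titani [21]. In hypersequent form it reads

$$\frac{G\mid\Gamma_1,p\Rightarrow\Delta_1\mid\Gamma_2\Rightarrow p,\Delta_2}{G\mid\Gamma_1,\Gamma_2\Rightarrow\Delta_1,\Delta_2}\,(D)$$

with $p$ absent from the conclusion. Baaz and Zach [1] eliminated this rule for Gödel logic. Metcalfe and Montagna [18] eliminated it for the uninorm logic **UL** and deduced standard completeness. Wang [22] gave one method for the four calculi **GUL**, **GIUL**, **GMTL** and **GIMTL**, which settled the case of **IUL**. Simplified and formalized proofs for **IUL** appear in [23].

These results lead to a general question: which extensions of the four calculi admit density elimination? Its natural setting is the class of *analytic* structural rules of Ciabattoni, Galatos and Terui [9] and, in the involutive case, of Ciabattoni, Straßburger and Terui [12]. These rules preserve cut elimination, and over **MTL** they capture every axiom of the level $\mathcal P_3$.

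The known answers are sufficient conditions. They include those of Ciabattoni and Metcalfe [11], the convergent and semi-anchored rules over **MTL** [4, 2], and a class of rules over **IMTL** [3]. Algebraic counterparts were developed by Baldi and Terui [5], Metcalfe and Tsinakis [19], and Galatos and Horčík [14]. To our knowledge, no exact criterion was known for any of the four calculi, nor whether an effective one exists. We prove the following.

**Theorem 1.1 (Main theorem).**

(i) *Let $\mathbf L\in\{\mathbf{MTL},\mathbf{IMTL}\}$ and let $\Sigma$ be a finite set of analytic rules. The following conditions are equivalent, and they are decidable from $\Sigma$.*

- (a) *$\mathbf{GL}+\Sigma$ admits density elimination.*
- (b) *$\mathbf L+\Sigma$ is standard complete.*
- (c) *$\mathbf L+\Sigma$ is strongly standard complete.*
- (d) *Every $(\mathbf L+\Sigma)$-chain satisfies the finite set $\partial\Sigma$ of Definition 5.1.*

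(ii) *Let $\mathbf L\in\{\mathbf{UL},\mathbf{IUL}\}$. From a two-counter program $P$ one can compute a finite set $\Sigma_P$ of analytic rules such that (a), (b) and (c) all hold for $\Sigma_P$ if $P$ has no halting run, and all fail otherwise. So each of these properties is $\Pi^0_1$-hard.*

(iii) *Standard completeness is undecidable for extensions of $\mathbf{MTL}$ by arbitrary finite sets of axioms.*

Thus (i) is an exact criterion, and by (ii) and (iii) neither weakening nor analyticity can be dropped from it.

The reason for the difference is as follows. With weakening, a gap $a<b$ in a chain has a canonical filling, which is essentially one step of the constructions in [17, 13]. We show that dense chains force every rule to survive this filling, so no other filling can do better. Without weakening, one must also choose which idempotents above the unit fix the new element. We arrange that all choices fail exactly when the chain contains a halting computation.

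Sections 4 and 5 prepare (i), and Sections 6–9 prepare (ii). Both are proved in Section 10, and (iii) is proved in the Appendix. None of the density elimination theorems cited above is used.

## 2. Preliminaries

**Definition 2.1.** A **UL**-*chain* is a totally ordered set with bounds $\bot<\top$, a constant $f$, a commutative monoid operation $xy$ with unit $1$, and an operation $\to$ such that $xy\le z$ iff $y\le x\to z$. Put $\neg x=x\to f$. It is an **IUL**-chain if $\neg\neg x=x$, an **MTL**-chain if $1=\top$ and $f=\bot$, and an **IMTL**-chain if both conditions hold. In the last two cases we write $0$ for $f$.

A formula is *valid* if all its values are $\ge1$. A *gap* is a pair $a<b$ with no element between. A chain is *dense* if it has no gap, and *standard* if its order is that of $[0,1]$. *Strong* completeness refers to consequence from arbitrary sets of formulas in a countable language.

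A finite totally ordered commutative monoid with an absorbing least element is residuated. So, if nontrivial, it is a **UL**-chain for any choice of $f$.

**Lemma 2.2.** (i) *In a dense chain, if $vc^j>r$ and $j\ge1$, then there is $p_0<c$ such that $vp^j>r$ for all $p\ge p_0$.*

(ii) *Suppose a commutative monoid carries a bounded total order and an order-reversing involution $\neg$, with $xy\le\neg1$ iff $x\le\neg y$. Then it is an **IUL**-chain with $f=\neg 1$.*

*Proof.* (i) For $j=1$ take $p_0$ strictly between $v\to r$ and $c$. In general lower the $j$ factors one at a time and take the largest of the resulting elements.

(ii) We have $xz\le y$ iff $xz\,\neg y\le\neg1$ iff $z\le\neg(x\,\neg y)$. ∎

**Definition 2.3.** Variables are divided into *left* and *right* ones. A *basic sequent* has the form $u\Rightarrow r$, where $u$ is a possibly empty product of left variables, and $r$ is a right variable or is empty. An empty $r$ is read as $f$. The sequent *holds* under an assignment if $u\le r$.

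A *clause* has finitely many basic sequents as premises and at least one, but finitely many, as conclusions. No premise is the empty sequent. A *counterexample* is an assignment under which all premises hold and all conclusions fail. A chain *satisfies* the clause if there is no counterexample.

In involutive chains $u\le z$ is equivalent to $u\,\neg z\le f$, so there we may dispense with right variables.

An analytic rule [9, 12] is a structural hypersequent rule with three properties:

- every metavariable of a premise occurs in the conclusion;
- no metavariable occurs twice in the conclusion;
- in the single-conclusion case, each succedent metavariable comes with its own antecedent context.

We exclude the empty sequent as a premise; with weakening such a rule is redundant anyway. Read in a chain, with the side hypersequent dropped, an analytic rule is a clause.

Conversely, every clause is effectively equivalent over chains to an analytic rule. First delete each premise containing a variable absent from the conclusions, since that variable may be given the value $\bot$ if left and $\top$ if right. Next split repeated occurrences of a variable in the conclusions into distinct copies, and take all corresponding variants of the premises. A counterexample is recovered by taking the maximum of left copies and the minimum of right copies. Finally introduce contexts by reading a right variable $z$ as $y\to z$. We therefore identify analytic rules with clauses.

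**Lemma 2.4.** *For every clause $\sigma$ there is a formula that is valid in exactly the chains satisfying $\sigma$.*

*Proof.* For a basic sequent $s=(u\Rightarrow r)$ let $\hat s$ be $u\to r$, and let $|s|$ be its number of variable occurrences. Let $e$ be the meet of $1$ and all $\hat s$ for premises $s$. Take the join of the formulas $e^{|s|}\to\hat s$ over all conclusions $s$.

Under a counterexample to $\sigma$ we have $e=1$, so this formula has value $<1$. Conversely, suppose that it has value $<1$. Replace each left value $x$ by $xe$ and each right value $z$ by $e\to z$. A sequent $s$ holds under the new assignment iff $e^{|s|}\le\hat s$ under the old one. Since $|s|\ge1$ for premises, this is a counterexample. ∎

We write $\mathbf L+\Sigma$ for the extension of $\mathbf L$ by these formulas, and $\mathbf{GL}+\Sigma$ for the extension of its calculus by the rules. We use two standard facts.

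- Every axiomatic extension of **UL** is strongly complete for its countable chains. Its extension by the density rule is complete for its dense chains [18].
- $\mathbf{GL}+\Sigma$ derives exactly the hypersequents valid in all $(\mathbf L+\Sigma)$-chains [18, 9, 12].

Since $(D)$ preserves validity in dense chains, it follows that

$$\mathbf{GL}+\Sigma\text{ admits density elimination}\iff \mathbf L+\Sigma\text{ is complete for its dense chains.}\tag{2.1}$$

A *pattern* is a finite conjunction of strict inequalities $u<v$ between terms in $\cdot,\vee,1$. A totally ordered monoid *realizes* it if it has a solution there, and *omits* it otherwise. In a chain, omission is expressed by the formula $\bigvee(v\to u)$.

Omission is also expressed by finitely many clauses. Indeed, distributing $\vee$ reduces a pattern to a disjunction of systems $\{u_i<v_i\}$ of monomial inequalities. Such a system is omitted iff the clause with premises $u_i\Rightarrow z_i$ and conclusions $v_i\Rightarrow z_i$ is satisfied.

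The next lemma is the usual construction by Galois closed sets [10, 15]. Let $A$ be an $\mathbf L$-chain, $M$ a submonoid containing $\bot$, and $R\subseteq A$ a set containing $f$. For involutive $\mathbf L$ take $R=\{f\}$. The *basic sets* are $\{m\in M:m\le w\to r\}$ with $w\in M$ and $r\in R$. Let $A(M,R)$ consist of all intersections of basic sets.

**Lemma 2.5.** *$A(M,R)$ is a complete $\mathbf L$-chain, unless it is a singleton. It satisfies every clause satisfied by $A$. A counterexample in $A$ with left values in $M$ and right values in $R$ yields a counterexample to the same clause in $A(M,R)$.*

*Proof.* The closed sets are down-sets of $M$ containing $\bot$, so they form a complete chain. If $Z$ is closed and $X\subseteq M$, then $\{m:mX\subseteq Z\}$ is closed. Hence the closure of the pointwise product is a residuated monoid operation, with unit $\mathrm{cl}\{1\}$. Interpret $f$ by $\{m:m\le f\}$. If $R=\{f\}$, every closed set is a negation, so the chain is involutive. The conditions $1=\top$ and $f=\bot$ are clearly inherited.

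Take a counterexample in $A(M,R)$. For each conclusion, choose elements of its left values whose product lies outside the value $Z$ of its succedent. Choose also a basic set $\{m:m\le t\}\supseteq Z$ that excludes this product, with $t=f$ for an empty succedent. Give each left variable the largest element chosen for it, or $\bot$ if there is none. Give each right variable the least $t$ chosen for it, or $\top$ if there is none. This is a counterexample in $A$.

For the last assertion send a left value $m$ to $\mathrm{cl}\{m\}$ and a right value $r$ to $\{m:m\le r\}$. This preserves both truth and failure of basic sequents. ∎

**Lemma 2.6.** *Let $\Sigma$ be any set of clauses. Suppose that every gap of every $(\mathbf L+\Sigma)$-chain is filled in some extension that is an $(\mathbf L+\Sigma)$-chain. Then $\mathbf L+\Sigma$ is strongly standard complete.*

*Proof.* By iteration, every countable chain embeds into a countable dense chain $A$ satisfying $\Sigma$. Apply Lemma 2.5 with $M=A$, and with $R=A$ in the non-involutive case. This gives the MacNeille completion of $A$. It contains $A$ as a subalgebra and is order-isomorphic to $[0,1]$. ∎

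## 3. The main theorem on small examples

Over **MTL**, excluded middle is the clause with premise $u\Rightarrow r$ and conclusions $u\Rightarrow{}$ and ${}\Rightarrow r$. A counterexample requires $0<u\le r<1$. In a dense chain we can find one whenever $z<x$, by placing $u=r$ strictly between them.

The premise then holds for no other reason than $u=r$, so it can be deleted. Definition 5.1 makes this deletion systematic. Here it produces the clause with no premise and conclusions

$$x\Rightarrow{}\ \mid\ {}\Rightarrow z\ \mid\ {}\Rightarrow{}\ \mid\ x\Rightarrow z .$$

The two-element chain refutes it with $x=1$ and $z=0$. Thus the criterion detects that classical logic is not standard complete.

Weak nilpotent minimum is the clause with premise $u_1u_2\Rightarrow r$ and conclusions $u_1u_2\Rightarrow{}$, $u_1\Rightarrow r$ and $u_2\Rightarrow r$. Now no left variable can equal $r$ in a counterexample, so no premise is ever deleted. Each derived clause is a weakened substitution instance of the original one, and the logic is standard complete.

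Without weakening, consider the chain $\bot<b<1=\varepsilon_0<\dots<\varepsilon_n$ with $b^2=\bot$, $b\varepsilon_i=b$ and $\varepsilon_i\varepsilon_j=\varepsilon_{\max(i,j)}$. For each $i$ we can insert $p$ below $b$ so that

$$p\varepsilon_0=\dots=p\varepsilon_i=p,\qquad p\varepsilon_{i+1}=\dots=p\varepsilon_n=b.$$

There are $n+1$ such choices. In Section 6 the $i$-th choice will be blocked by the $i$-th configuration of a computation.

## 4. Filling of one gap

Let $a<b$ be a gap in a **UL**-chain $A$, and put $\mathrm{St}(b)=\{x:bx=b\}$.

**Definition 4.1.** A down-set $C$ of $\mathrm{St}(b)$ is *admissible* if

- $1\in C$;
- $xy\in C$ iff $x,y\in C$, for all $x,y\in A$;
- $ax\le a$ for all $x\in C$.

Let $A_C=A\cup\{p\}$ with $a<p<b$. Let $\pi:A_C\to A$ fix $A$ and send $p$ to $b$. The product of $x$ and $y$ in $A_C$ is $p$ if one of them is $p$ and the $\pi$-image of the other is in $C$. Otherwise it is $\pi(x)\pi(y)$.

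**Lemma 4.2.** *$A_C$ is a totally ordered commutative monoid, and $\pi$ is a monotone homomorphism. If $A$ is finite or an **MTL**-chain, then $A_C$ is a **UL**-chain with subalgebra $A$. In an **MTL**-chain, $\mathrm{St}(b)$ is admissible.*

*Proof.* Since $C\subseteq\mathrm{St}(b)$, the map $\pi$ preserves products. Under either bracketing, a product of three factors is $p$ iff one factor is $p$ and the images of the other two are in $C$. This gives associativity.

Monotonicity could only fail through $y<y'$, $xy=b$ and $xy'=p$. If $y'=p$ and $\pi x\in C$, then $b=\pi(x)y\le\pi(x)a\le a$, which is false. If $x=p$ and $\pi y'\in C$, then $\pi y\in\mathrm{St}(b)$ lies below $\pi y'$. So $\pi y\in C$ and $xy=p$, again a contradiction.

For $y\in A$ we have $xz\le y$ iff $\pi x\,\pi z\le y$ iff $z\le\pi x\to y$. So residuals into $A$ exist and extend those of $A$. In the finite case residuals into $p$ exist as well. In the **MTL** case $p\to p=1$, and $x\to p=\max(p,x\to a)$ for $x\in A$. The last assertion follows from $bxy\le bx\le b$. ∎

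We will repeatedly use the following observation:

$$u<v\text{ in }A_C\text{ implies }\pi u<\pi v,\text{ unless }u=p\text{ and }v=b.\tag{4.1}$$

For an **MTL**-chain we call $A'=A_{\mathrm{St}(b)}$ the *canonical filling*.

Now let $A$ be an **IMTL**-chain. Filling $a<b$ also fills the gap $\neg b<\neg a$, so we may assume $\neg a\le b$. Insert $p$ just below $b$ and $q$ just below $\neg a$, with $q<p$ if $\neg a=b$. Put $\neg p=q$ and $\neg q=p$. Call the resulting ordered set $A'$.

A *word* is a formal product $w=xp^iq^j$ with $x\in A$. Its *value* is $|w|=xb^i(\neg a)^j$. It is *null* if $|w|=0$, or $ij\ge1$, or $j\ge2$.

**Lemma 4.3.** *$A'$ is an **IMTL**-chain with subalgebra $A$, under a product in which a word evaluates to $0$ iff it is null.*

*Proof.* Put $w\sim w'$ if, for every word $t$, the word $wt$ is null iff $w't$ is. This is a monoid congruence, and the class of $0$ consists of the null words.

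For $x,y\in A'$, the word $xy$ is null iff $x\le\neg y$. This is immediate if one of $x,y$ lies in $A$. The words $pq$ and $qq$ are null, and $q\le p$. The word $pp$ is not null, because $\neg b<\neg a\le b$. In particular distinct elements of $A'$ are inequivalent.

Every word $w$ is equivalent to some $w'\in A'$. For null $w$ take $w'=0$. Two other cases need consideration.

- Let $w=xp^i$ with $i\ge1$. Take $w'=p$ if $|w|=b$, and $w'=|w|\le a$ otherwise. If $t$ does not contain $q$, nullity of $wt$ and $w't$ depends only on their common value. If $t$ contains $q$, both are null, since $a\,\neg a=0$.
- Let $w=xq$. Take $w'=q$ if $|w|=\neg a$, and $w'=|w|\le\neg b$ otherwise. For $t\in A$, nullity depends only on the common value. For any other $t$ we have $|t|\le b$, and both words are null.

So $A'$ is identified with the quotient monoid, and Lemma 2.2(ii) applies. ∎

We call this $A'$ the canonical filling in the **IMTL** case.

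## 5. The derived clauses for GMTL and GIMTL

In this section $\mathbf L$ is **MTL** or **IMTL**. In the latter case a clause is first written without right variables.

**Definition 5.1.** A *splitting* of a clause $\sigma$ is a pair $(X,Y)$ of disjoint sets of its variables. For **MTL**, $X$ must consist of left variables and $Y$ of right variables. A sequent is *critical* if it contains a variable from $X$ and one from $Y$, or two occurrences of variables from $Y$. The splitting is *proper* if no conclusion is critical.

For a proper splitting, take a fresh left variable $x$ and a fresh right variable $z$. The clause $\sigma^{X,Y}$ is constructed as follows.

1. Delete the critical premises.
2. In each remaining sequent replace the variables of $X$ by $x$. If a variable of $Y$ occurs, delete it and make $z$ the succedent.
3. For **IMTL**, add the conclusion $xx\Rightarrow{}$.
4. For each pair of conclusions $vx^j\Rightarrow r$ and $w\Rightarrow z$ now present, where $j\ge1$ and $x$ does not occur in $v$, add the conclusion $vw^j\Rightarrow r$.
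5. Add the conclusion $x\Rightarrow z$.

Let $\partial\Sigma$ be the set of all $\sigma^{X,Y}$ with $\sigma\in\Sigma$ and $(X,Y)$ proper.

Step 4 has the shape of the generalized density rule of [18]. Here it is applied to a rule, instead of to a provable hypersequent. Note that before Step 5 no sequent contains both $x$ and $z$.

**Lemma 5.2.** *A dense $\mathbf L$-chain that satisfies $\sigma$ satisfies every $\sigma^{X,Y}$.*

*Proof.* Take a counterexample to $\sigma^{X,Y}$. Let $c$ be the least among the value of $x$ and the values of the $w$ in Step 4. Then $z<c$. By Step 4, $vc^j>r$ for each conclusion $vx^j\Rightarrow r$ considered there. By Lemma 2.2(i) there is $p$ with $z<p<c$ such that $vp^j>r$ for all these conclusions.

Give the variables of $X$ the value $p$. Give those of $Y$ the value $p$ for **MTL** and $\neg p$ for **IMTL**. A non-critical sequent of $\sigma$ then holds iff its translation in Step 2 holds with $x=z=p$. Hence the non-critical premises hold, since $z<p<x$. The conclusions fail, since $w>p$ and $vp^j>r$.

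For **MTL**, a critical premise holds because its antecedent is at most $p$. For **IMTL** we have $p\,\neg p=0$. Step 3 also gives $pp>0$, so $\neg p<p$ and $\neg p\,\neg p=0$. Thus the critical premises hold here too, and we have a counterexample to $\sigma$. ∎

**Lemma 5.3.** *If an $\mathbf L$-chain $A$ satisfies every $\sigma^{X,Y}$, then each canonical filling $A'$ satisfies $\sigma$.*

*Proof.* Take a counterexample to $\sigma$ in $A'$. Let $X$ be the set of left variables with value $p$. Let $Y$ be the set of right variables with value $p$ for **MTL**, and the set of variables with value $q$ for **IMTL**. All critical sequents hold, so the splitting is proper.

In $A$ put $x=b$ and $z=a$, and keep the other values. A non-critical sequent holds in $A'$ iff its translation holds in $A$. For **MTL** this is because $u\le r$ iff $\pi u\le r$ when $r\in A$, and $u\le p$ iff $u\le a$ when $u\in A$. For **IMTL** it follows from Lemma 4.3.

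It remains to check that the added conclusions fail. We have $b>a$, and $bb>0$ in the **IMTL** case. In Step 4 we have $w>a$. Since $a<b$ is a gap, $w\ge b$, and so $vw^j\ge vb^j>r$. This is a counterexample to $\sigma^{X,Y}$ in $A$. ∎

**Lemma 5.4.** *Given a finite set $\Sigma$ and a clause $\tau$, it is decidable whether every $(\mathbf L+\Sigma)$-chain satisfies $\tau$.*

*Proof.* The positive instances are recursively enumerable, being first-order consequences of finitely many sentences. It suffices to show that each negative instance has a finite witness. We use Dickson's lemma, as in [7].

Take a counterexample in $A$. Let $M$ be generated by $0$ and the left values, and let $R$ consist of $0$ and the right values. For $r\in R$, the exponent vectors of the products that are $\le r$ form an up-set of some $\mathbb N^n$. This up-set has finitely many minimal vectors. Let $N$ bound their coordinates, for all $r\in R$.

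The basic set given by $w$ and $r$ is unchanged when the exponents of $w$ are truncated at $N$. So $A(M,R)$ is finite, and Lemma 2.5 applies. ∎

## 6. Encoding of a counter program

A *program* $P$ has instructions $1,\dots,\ell$, with $\ell\ge2$, and a successor relation on them. We call $1$ *start* and $\ell$ *stop*. Start is not a successor of any instruction, and stop has no successor.

Every instruction other than stop performs one action on each of two counters: *increment*, *decrement*, *keep* or *test*. A test keeps the value and is possible only at zero. Start tests both counters.

A *halting run* is a sequence $(\iota_i,n_{i1},n_{i2})_{0\le i\le n}$ from start to stop that respects the successor relation and the actions, with counter values in $\mathbb N$. The existence of a halting run is $\Sigma^0_1$-complete [20].

Put $k=2\ell+8$. The following definitions apply to any totally ordered commutative monoid. The letters $\varepsilon,\delta,\eta,\theta$ range over its set $E$ of idempotents $\ge1$.

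**Definition 6.1.** A *cell* is a tuple $\bar x=(x_0,\dots,x_k)$ such that

$$x_0x_k<x_1x_k<\dots<x_kx_k,\qquad x_k^3<x_0^2<x_1^2<\dots<x_k^2 .$$

We call $x_7$ its *special* coordinate and $x_8,\dots,x_{k-1}$ its *label* coordinates. For $j=1,2$ put $\mathrm{val}_j(\bar x)=x_{3j-2}^2$ and $\mathrm{next}_j(\bar x)=x_{3j-1}^2$.

In a cell, $x_0<\dots<x_k<1$. Also $x_i^2<x_i$, since otherwise $x_i^2=x_i^3\le x_k^3<x_0^2$.

**Definition 6.2.** Write $\mathrm{Sep}(x;\varepsilon,\delta)$ if $d\varepsilon<d\delta=x$ for some $d$. For cells $\bar x,\bar y$ and instructions $\iota,\kappa$ define:

- $\mathrm{Low}_\iota(\bar x;\varepsilon)$: either $\iota$ is start, or $\mathrm{Sep}(x_{7+\iota};1,\varepsilon)$.
- $\mathrm{Up}_\iota(\bar x;\varepsilon,\delta)$: $\iota$ is not stop, and $\mathrm{Sep}(x_{7+\ell+\iota};\varepsilon,\delta)$.
- $\mathrm{Cov}_\iota(\bar x;\varepsilon,\delta)$: $\mathrm{Low}_\iota(\bar x;\varepsilon)$, and either $\iota$ is stop or $\mathrm{Up}_\iota(\bar x;\delta,\eta)$ for some $\eta$.
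- $\mathrm{Link}_{\iota\kappa}(\bar x,\bar y)$: $\mathrm{Up}_\iota(\bar x;\varepsilon,\delta)$ and $\mathrm{Cov}_\kappa(\bar y;\varepsilon,\delta)$ for some $\varepsilon,\delta$.

A cell represents a configuration. Its instruction is the position at which a label coordinate is moved by idempotents. $\mathrm{Cov}$ says that $\varepsilon$ and $\delta$ lie in the stretch of $E$ belonging to the cell.

We forbid the following conditions, in which $\bar x,\bar y,\bar z$ are cells.

**(F1)** $x^3\ne x^4$.

**(F2)** $y^2<y$, $\ y^2<w^2y$, $\ 1<e$ and $we<e$.

**(F3)** $x_7$ equals a label coordinate of $\bar y$.

**(F4)** Any one of the following.

- (a) $\mathrm{val}_j(\bar x)<\mathrm{val}_j(\bar y)<\mathrm{next}_j(\bar x)$.
- (b) $\mathrm{Link}_{\iota\kappa}(\bar x,\bar y)$, where $\kappa$ is not a successor of $\iota$.
- (c) $\mathrm{Link}_{\iota\kappa}(\bar x,\bar y)$, and the equation for the action of $\iota$ on counter $j$ fails. This equation is $\mathrm{next}_j(\bar x)=\mathrm{val}_j(\bar y)$ for increment, $\mathrm{val}_j(\bar x)=\mathrm{next}_j(\bar y)$ for decrement, and $\mathrm{val}_j(\bar x)=\mathrm{val}_j(\bar y)$ otherwise.
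- (d) $\mathrm{Link}_{\iota\kappa}(\bar x,\bar y)$, where $\iota$ tests counter $j$, and $\mathrm{val}_j(\bar z)<\mathrm{val}_j(\bar x)$.

**(F5)** $\mathrm{Sep}(x_7;\varepsilon,\delta)$ and $\mathrm{Cov}_\iota(\bar y;\varepsilon,\delta)$, where $\iota$ is not stop.

**(F6)** $x_6x_k<wx_k$, $\ w\varepsilon<x_7$ and $\mathrm{Low}_{\mathrm{stop}}(\bar y;\varepsilon)$.

Forbidding these conditions amounts to omitting finitely many patterns:

- A disequality splits into two strict inequalities.
- The equality in (F3) is expressed by sharing a variable.
- Once (F1) is omitted, the term $(e\vee1)^3$ ranges exactly over $E$.
- In each condition a coordinate is the subject of at most one $\mathrm{Sep}$. So it may be replaced by $d\delta$, with $d$ fresh.

For **UL**, let $\Sigma_P$ be the resulting finite set of clauses.

## 7. Programs that halt

Fix a halting run $(\iota_i,n_{i1},n_{i2})_{0\le i\le n}$, and a number $N$ larger than all its counter values.

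**Construction 7.1.** Let $\Lambda$ be the following chain of *letters*:

$$c_0<(1,0)<\dots<(1,N)<c_1<(2,0)<\dots<(2,N)<c_2<g_{0,7}<\dots<g_{0,k}<\dots<g_{n,7}<\dots<g_{n,k}.$$

For each letter $y$ define a nondecreasing function $\lambda_y$ from the letters $\le y$ to $\{0,\dots,k\}$. It is zero unless $y=g_{i,k}$ for some $i$. In that case it is the surjection for which:

- the preimages of $1,2,4,5$ are the single letters $(1,n_{i1})$, $(1,n_{i1}+1)$, $(2,n_{i2})$, $(2,n_{i2}+1)$, respectively;
- the preimage of each $s\ge7$ is the single letter $g_{i,s}$.

Some letters $g$ receive a *twin* $g^-$, placed immediately below $g$, and a *threshold*:

- for $i\ge1$, the letter $g_{i,7+\iota_i}$, with threshold $i$;
- for $i<n$, the letter $g_{i,7+\ell+\iota_i}$, with threshold $i+2$.

The chain $H$ consists, in increasing order, of $\bot$, the set $\Lambda\times\{0,\dots,k\}$ ordered lexicographically, the letters and twins, and $1=\varepsilon_0<\dots<\varepsilon_{n+1}$. Its commutative product is defined as follows.

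- For letters $x\le y$, put $xy=(y,\lambda_y(x))$. In these products a twin acts as its letter.
- All other products of two elements below $1$ are $\bot$.
- $\varepsilon_s\varepsilon_t=\varepsilon_{\max(s,t)}$.
- $g^-\varepsilon_s=g$ if $s$ is at least the threshold of $g$. In all other cases $\varepsilon_s$ fixes the elements below $1$.

The product is monotone. Any product of three elements below $1$ is $\bot$. For $x,y<1$ we have $(x\varepsilon)y=xy=(xy)\varepsilon$ and $(x\varepsilon)\delta=x(\varepsilon\delta)$. Hence the product is associative, and $H$ is a finite **UL**-chain, with $f=\bot$.

**Lemma 7.2.** *$H$ omits (F1)–(F6).*

*Proof.* (F1) is clear. In (F2) the first two inequalities force $w\ge1$, which contradicts the last.

In a cell we have $x_k<1$ and $x_0^2>\bot$, so all coordinates are letters or twins. The $k+1$ products $x_sx_k$ are distinct. Therefore $x_k=g_{i,k}$ for some $i$, which we call the *time* of the cell, and $x_sx_k=(x_k,s)$. Cells of every time exist.

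In a cell of time $i$, the coordinates $x_1,x_2,x_4,x_5$ are the four counter letters of time $i$. For $s\ge7$, the coordinate $x_s$ is $g_{i,s}$ or its twin. This excludes (F3) and (F4)(a).

For a coordinate $x$, the relation $\mathrm{Sep}(x;\varepsilon_s,\varepsilon_t)$ holds exactly when $x$ is a letter with a threshold $h$ such that $s<h\le t$. Special coordinates have no threshold, so (F5) is omitted. In (F6) the first inequality forces $w\ge x_7$, which contradicts the second.

Let $\mathrm{Link}_{\iota\kappa}(\bar x,\bar y)$ hold through $\varepsilon_s,\varepsilon_t$, and let the two cells have times $i$ and $i'$. The $\mathrm{Up}$ condition gives $\iota=\iota_i$, $i<n$ and $s<i+2\le t$. The $\mathrm{Cov}$ condition gives two implications.

- If $\kappa$ is not start, then $\kappa=\iota_{i'}$ and $i'\le s\le i+1$.
- If $\kappa$ is not stop, then $\kappa=\iota_{i'}$ and $t<i'+2$, so $i'\ge i+1$.

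At least one of them applies, so $\kappa=\iota_{i'}$. If $\kappa$ were start, then $i'=0$, contradicting the second. If $\kappa$ is stop, then $i'=n\ge i+1$. Hence $i'=i+1$ in every case. Since we began with a run, (F4)(b)–(d) are omitted. ∎

Let $W$ be the following pattern, in which $\delta_0=1$ and $\delta_1,\dots,\delta_n$ range over $E$:

- $\bar y^0,\dots,\bar y^n$ are cells, with $\mathrm{Cov}_{\iota_i}(\bar y^i;\delta_i,\delta_{i+1})$ for $i<n$, and $\mathrm{Low}_{\mathrm{stop}}(\bar y^n;\delta_n)$.
- $\bar x$ is a cell, and it remains one when $x_7$ is replaced by $x_7\delta_1\cdots\delta_n$.

**Lemma 7.3.** *$H$ realizes $W$. Every dense **UL**-chain that omits (F1)–(F6) omits $W$.*

*Proof.* In $H$ take $\delta_i=\varepsilon_i$, let $\bar y^i$ be a cell of time $i$ consisting of letters, and let $\bar x$ be any cell.

Suppose that a dense chain omitting (F1) realizes $W$. By Lemma 2.2(i) there is $p<x_7$ such that $\bar x$ remains a cell with $p$ in place of $x_7$. The admissible values of the special coordinate form a convex set. So every $p\delta_i$ is such a value, because $p\le p\delta_i\le x_7\delta_1\cdots\delta_n$.

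If $p\delta_i<p\delta_{i+1}$ for some $i<n$, then (F5) is realized with special coordinate $p\delta_{i+1}$ and the cell $\bar y^i$. Otherwise $p\delta_n\le p<x_7$, and (F6) is realized with $w=p$ and the cell $\bar y^n$. ∎

## 8. Programs that do not halt

**Theorem 8.1.** *Suppose that $P$ has no halting run. Let $a<b$ be a gap in a finite **UL**-chain $A$ that omits (F1)–(F6). Then $A_C$ omits (F1)–(F6) for some admissible $C$.*

*Proof.* If $bxy=b$, then $b=bx^3y^3=bx^4y^3=bx$. So $xy\in\mathrm{St}(b)$ iff $x,y\in\mathrm{St}(b)$. Put

$$C^*=\{x\in\mathrm{St}(b):ax\le a\}.$$

This set is admissible. The only point to check is that $xy\in C^*$ implies $ax\le a$. If $ax>a$, then $ax\ge b$, and so $axy\ge by=b$.

**Step 1 (Conditions preserved by $\pi$).** Let $C$ be any admissible set. If $b\in C$, then $p$ is idempotent. Otherwise $p^j=b^j$ for $j\ge2$. So $A_C$ omits (F1).

Consider an instance of (F2) in $A_C$. Since $y^2<y$, we have $y^2\ne p$. By (4.1), $\pi$ preserves the first three inequalities. If it does not preserve the fourth, then $e=b>1$, $w=p$ and $b\in C$. But then $a\ge1$, so $ab\ge b$, contrary to admissibility. Hence $A_C$ omits (F2).

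In a cell of $A_C$, no product $x_sx_t$ equals $p$. Otherwise, say, $x_s=p$ and $\pi x_t\in C$, and

$$p=x_sx_tx_t\le x_k^3<x_0^2\le x_sx_t=p.$$

Also $x_k^3\ne p$, since otherwise $x_k=p$ would be idempotent. Therefore $\pi$ maps cells to cells. It preserves all strict comparisons between the terms $\mathrm{val}_j$ and $\mathrm{next}_j$, as well as the first inequality of (F6). In particular $A_C$ omits (F3).

**Step 2 (Separations).** The map $\pi$ sends idempotents $\ge1$ to idempotents $\ge1$. Let $x$ be a coordinate of a cell of $A_C$, and let $d$ witness $\mathrm{Sep}(x;\varepsilon,\delta)$. Call this separation *lost* if $\mathrm{Sep}(\pi x;\pi\varepsilon,\pi\delta)$ fails in $A$.

Suppose that it is lost. Then $\pi d$ is not a witness, so $d\varepsilon=p$ and $x=b$. Thus $b<1$, so $\varepsilon,\delta\in A$ and $d=p$. It follows that

$$x=b,\qquad\varepsilon\in C,\qquad\delta\in\mathrm{St}(b)\setminus C.\tag{8.1}$$

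Moreover $C\ne C^*$. For if $C=C^*$, then $a\varepsilon\le a<b=a\delta$, and $a$ is a witness in $A$.

**Step 3 ($b$ is not the special coordinate of any cell of $A$).** Take $C=C^*$. No separation is lost. The second inequality of (F6) is preserved as well, because $x_7\neq b$. Thus an instance of (F4), (F5) or (F6) in $A_C$ would give one in $A$, and we are done.

**Step 4 ($b$ is the special coordinate of a cell of $A$).** By (F3), $b$ is not a label coordinate. So, for any admissible $C$, no separation at a label coordinate is lost, and $A_C$ omits (F1)–(F4).

We have $b^2<b$. For $v\in\mathrm{St}(b)$ we also have $b^2<v^2b$. Hence omission of (F2) gives

$$vw\ge w\quad\text{for all }v\in\mathrm{St}(b)\text{ and }w>1.\tag{8.2}$$

Let $\theta^*$ be the largest element of $E\cap C^*$. For $\theta\le\theta^*$ in $E$ put $C_\theta=\{w\in\mathrm{St}(b):w\le\theta\}$. This is a down-set of $\mathrm{St}(b)$ contained in $C^*$, and it is closed under products. By (8.2), $vw\in C_\theta$ implies $v,w\in C_\theta$. So it is admissible. Also $C_{\theta^*}=C^*$, since $w\le(w\vee1)^3\in E\cap C^*$ for $w\in C^*$.

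Suppose, for a contradiction, that each $A_{C_\theta}$ realizes (F5) or (F6). In an instance of (F5), the separation at $x_7$ must be lost, so (8.1) applies and $\theta\ne\theta^*$. In an instance of (F6) we must have $w\varepsilon=p$ and $x_7=b$, so $\varepsilon\in C_\theta$. In either case we obtain the following.

$(*)$ *For each $\theta\le\theta^*$ in $E$ there are a cell $\bar y$ of $A$, an instruction $\iota$ and $\varepsilon\le\theta$ with $\mathrm{Low}_\iota(\bar y;\varepsilon)$. If $\iota$ is not stop, then also $\theta<\theta^*$, and $\mathrm{Up}_\iota(\bar y;\delta,\eta)$ holds for some $\delta>\theta$ and some $\eta$.*

**Step 5 (Extraction of linked cells).** We construct $\theta_0<\theta_1<\cdots$, with cells $\bar y^i$ and instructions $\iota_i$ given by $(*)$ at $\theta_i$. Put $\theta_0=1$. Since $\mathrm{Sep}(x;1,1)$ is impossible, $\iota_0$ is start.

Suppose that $\iota_i$ is not stop. Let $x$ be the coordinate of $\bar y^i$ involved in $\mathrm{Up}_{\iota_i}$, so that $d\delta<d\eta=x$ with $\delta>\theta_i$. Let $\eta'$ be the least element of $E$ with $d\eta'=x$. Then $\eta'>\delta$. Let $\eta''$ be its predecessor in $E$, and put

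$$\theta_{i+1}=\min(\eta'',\theta^*)>\theta_i .$$

Apply $(*)$ at $\theta_{i+1}$ to get $\bar y^{i+1}$, $\iota_{i+1}$ and $\varepsilon$. Since $\varepsilon<\eta'$, we have $\mathrm{Up}_{\iota_i}(\bar y^i;\varepsilon,\eta')$.

We claim that $\mathrm{Cov}_{\iota_{i+1}}(\bar y^{i+1};\varepsilon,\eta')$ also holds. This is clear if $\iota_{i+1}$ is stop. Otherwise $\theta_{i+1}<\theta^*$, so $\theta_{i+1}=\eta''$. Then $(*)$ gives $\mathrm{Up}_{\iota_{i+1}}(\bar y^{i+1};\tilde\delta,\tilde\eta)$ with $\tilde\delta\ge\eta'$. This remains true when $\tilde\delta$ is lowered to $\eta'$, which proves the claim.

Thus $\mathrm{Link}_{\iota_i\iota_{i+1}}(\bar y^i,\bar y^{i+1})$ holds. Since $E$ is finite, some $\iota_n$ is stop.

**Step 6 (Reading off a run).** Let $n_{ij}$ be the number of distinct elements among $\mathrm{val}_j(\bar y^0),\dots,\mathrm{val}_j(\bar y^n)$ that lie below $\mathrm{val}_j(\bar y^i)$.

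By (F4)(b), the instructions follow the successor relation. In every cell $\mathrm{val}_j<\mathrm{next}_j$, and by (F4)(a) no value lies between them. Hence, by (F4)(c), an increment raises $n_{ij}$ by one, a decrement lowers it by one, and the other actions keep it. By (F4)(d), tests occur only when $n_{ij}=0$. This is a halting run, a contradiction. ∎

**Corollary 8.2.** *If $P$ has no halting run, then $\mathbf{UL}+\Sigma_P$ is strongly standard complete.*

*Proof.* We verify the hypothesis of Lemma 2.6. Let $a<b$ be a gap in a chain $A$ satisfying $\Sigma_P$. By compactness it suffices to treat a finite set $F\subseteq A$ containing $a$, $b$ and the constants. We must embed $F$, with the operations defined within it, into a chain that satisfies $\Sigma_P$ and has an element between $a$ and $b$.

Since $x^3=x^4$, the submonoid generated by $F$ is finite. It is a **UL**-chain, it omits (F1)–(F6), and it preserves the residuals defined within $F$. Now apply Theorem 8.1. ∎

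## 9. Passage to GIUL

For an **IUL**-chain $A$ put $U(A)=\{x:xx>f\}$. This is the up-set $\{x:x>\neg x\}$. For **IUL**, let $\Sigma_P$ consist of the following clauses:

- the clause with premise $x^4\Rightarrow{}$ and conclusion $xx\Rightarrow{}$;
- the clause with premise $xx\Rightarrow{}$ and conclusion $xxw\Rightarrow{}$;
- the clauses of Section 6, each with the further conclusions $xx\Rightarrow{}$ for all its left variables $x$.

The first says that $U(A)$ is closed under squares, and hence under products. The second says that $xx=\bot$ outside $U(A)$; in particular $1\in U(A)$. The others say that the ordered monoid $U(A)$ omits (F1)–(F6).

We use a version of the connected rotation of [16].

**Construction 9.1.** Let $M$ be a finite totally ordered commutative monoid with greatest element $\top$. Add a new absorbing least element $h$, obtaining a **UL**-chain $M_h$. Let $\rho(M)$ consist of $M_h$ and an order-reversed copy $\neg M_h$ below it, with $\neg h=h$. Extend the product of $M$ by

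$$u\cdot\neg v=\neg(u\to v),\qquad\neg v\cdot\neg v'=\neg\top\qquad(u\in M,\ v,v'\in M_h).$$

The product is associative. For two factors in $M$ and one in $\neg M_h$ this is the law $u'\to(u\to v)=uu'\to v$. Any product with two factors in $\neg M_h$ is $\neg\top$. Inspection of the three kinds of pairs shows that $xy\le\neg1$ iff $x\le\neg y$.

By Lemma 2.2(ii), $\rho(M)$ is an **IUL**-chain. It has $U(\rho(M))=M$, and it satisfies the first two clauses. So it satisfies $\Sigma_P$ whenever $M$ omits (F1)–(F6).

**Lemma 9.2.** *If $P$ has no halting run, then $\mathbf{IUL}+\Sigma_P$ is strongly standard complete.*

*Proof.* Let $A$ satisfy $\Sigma_P$, let $a<b$ be a gap, and write $U=U(A)$. The complement of $U$ consists of $\neg U$ and possibly a fixed point $h$ of negation. Any two of its elements have product $\bot$. It is closed under multiplication by $U$, because $(ul)^2=u^2\bot=\bot$ for $l\notin U$.

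Hence $u\to v=\neg(u\,\neg v)\in U\cup\{h\}$ for $u,v\in U$. If $h$ exists, then $uh\le h$, so $u\to h\ge h$. Since $U$ is closed under products, $u\to h\notin U$. Thus $u\to h=h$ and $uh=h$.

Let $F$ be a finite set that is closed under $\neg$ and contains $a$, $b$ and the constants. Let $M$ be the finite submonoid generated by $F\cap U$. By the preceding description, the natural map $F\to\rho(M)$ preserves order, negation and the products defined within $F$. Note here that if $u\to v=h$ in $A$, then no $z\in U$ has $uz\le v$, so $u\to v=h$ in $M_h$ too.

The chain $M_h$ omits (F1)–(F6). Indeed, $h^3=h^4$, and in (F2)–(F6) no variable can have the value $h$. Each is either an idempotent $\ge1$ or a factor of the larger side of a strict inequality.

If $\rho(M)$ has an element between $a$ and $b$, there is nothing more to do for $F$. Otherwise, after applying $\neg$ if necessary, $a<b$ is a gap of $M_h$. Theorem 8.1 fills it in a chain $B=(M_h)_C$ that omits (F1)–(F6).

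The set $M'=B\setminus\{h\}$ is a submonoid, $M'_h=B$, and $M_h$ is a subalgebra of $B$. So $\rho(M)$ is a subalgebra of $\rho(M')$, which satisfies $\Sigma_P$ and fills the gap. Compactness and Lemma 2.6 finish the proof. ∎

## 10. The proof of Main theorem

**Proof of (i).** Clearly (c) implies (b), and (b) implies (a) by (2.1).

Assume (a). By Lemma 5.2, the formulas that Lemma 2.4 assigns to $\partial\Sigma$ are valid in all dense $(\mathbf L+\Sigma)$-chains. By (2.1) they are theorems of $\mathbf L+\Sigma$. This gives (d).

Assume (d). By Lemma 5.3, the class of $(\mathbf L+\Sigma)$-chains is closed under canonical fillings. Lemma 2.6 gives (c).

Finally, $\partial\Sigma$ is finite and computable, so (d) is decidable by Lemma 5.4.

**Proof of (ii).** If $P$ has no halting run, then (c) holds by Corollary 8.2 and Lemma 9.2. Hence (b) and (a) hold as well.

Suppose that $P$ has a halting run. Let $\varphi$ be the formula $\bigvee(v\to u)$, taken over the inequalities $u<v$ of $W$. By Lemma 7.3, $\varphi$ is valid in all dense $(\mathbf{UL}+\Sigma_P)$-chains. By Lemmas 7.2 and 7.3 it fails in the $(\mathbf{UL}+\Sigma_P)$-chain $H$.

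For **IUL**, add to $\varphi$ the disjunct $\neg(xx)$ for each of its variables $x$. The new formula is valid in $A$ iff $U(A)$ omits $W$, so it fails in $\rho(H)$. It is valid in every dense $(\mathbf{IUL}+\Sigma_P)$-chain $A$. Indeed, Lemma 2.2(i) lets us choose $p$ in the proof of Lemma 7.3 with $pp>f$, and the rest of that proof takes place in $U(A)$.

In both cases the logic is incomplete for its dense chains. So (a), (b) and (c) all fail.

Part (iii) is proved in the Appendix. ∎

**Corollary 10.1.** *Let $\mathbf L\in\{\mathbf{MTL},\mathbf{IMTL}\}$. The logic of the standard $\mathbf L$-chains satisfying $\Sigma$ is axiomatized over $\mathbf L$ by $\Sigma\cup\partial\Sigma\cup\partial\partial\Sigma\cup\cdots$.*

*Proof.* These clauses hold in all such chains by Lemma 5.2. The logic that they axiomatize is standard complete by Lemmas 5.3 and 2.6. ∎

## 11. Final remarks and open problems

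Part (ii) limits what further work on sufficient conditions can achieve. Every sound and recursively enumerable criterion for density elimination misses some analytic extension of **GUL** that has the property. The same holds for **GIUL**, and in both cases for standard completeness.

Three questions remain.

1. What is the complexity of the decidable problem in part (i)?
2. Do standard completeness and strong standard completeness coincide for all analytic extensions of **UL** and **IUL**? They do for the extensions in parts (i) and (ii).
3. Is standard completeness decidable for the analytic extensions of **UL** that contain the mingle axiom $x^2\to x$? Our construction needs a filling in which $p^2=b>p$ when $1<b$, so it does not cover this case as it stands.

## Appendix. Axioms that are not analytic

We prove Theorem 1.1(iii). The outline follows Chagrov's scheme for undecidable properties of logics [8]: a fixed good logic results exactly when an encoded problem has no solution. We encode the undecidable problem of tiling $\mathbb N\times\mathbb N$ with a given set of Wang tiles $1,\dots,T$ [6].

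Put $r=2T+3$. The *marker* is the pattern

$$m_1^3<gm_1,\qquad g^2<gm_1<m_r^2<\dots<m_1^2 .$$

Let $\mu$ be the formula expressing its omission.

**Lemma A.1.** *$\mathbf{MTL}+\mu$ is strongly standard complete.*

*Proof.* Suppose that a canonical filling $A'$ realizes the marker. All variables are then at most $m_1$. If a product $xy$ of the form $gm_1$ or $m_i^2$ were $p$, then, up to symmetry, $p=xyy\le m_1^3<gm_1\le p$. If $g^2$ or $m_1^3$ were $p$, then $g$ or $m_1$ would be idempotent, contradicting the marker.

So no smaller side of an inequality is $p$. By (4.1), $A$ realizes the marker. Thus omission is preserved by canonical fillings, and Lemma 2.6 applies. ∎

Put $F_1y=m_1\to ym_2$ and $F_2y=m_1\to ym_3$. Let $\mathrm{Dom}(y)$ mean $y^2<ym_1<m_r^2$, and let $P_t(y)$ mean $ym_{2t+3}<ym_{2t+2}$. Let $\Psi(y)$ be the quantifier-free statement that $\mathrm{Dom}(y)$ implies all of the following:

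- $\mathrm{Dom}(F_1y)$, $\mathrm{Dom}(F_2y)$ and $F_1F_2y=F_2F_1y$;
- some $P_t(y)$ holds;
- $P_t(y)$ and $P_{t'}(F_1y)$ hold together only for horizontally matching tiles;
- $P_t(y)$ and $P_{t'}(F_2y)$ hold together only for vertically matching tiles.

Write $\Psi$ as a lattice combination of conditions $s\le s'$ and $s>s'$. Replace them by $s\to s'$ and $(s\to s')\to m_1$, respectively, obtaining a formula $\Psi^*$. Let $\mathbf L_T$ be **MTL** with the two axioms

$$\mu\vee y\vee(y\to m_1),\qquad\mu\vee\Psi^*.$$

At any realization of the marker, the first axiom says that $m_1<1$ is a gap. The second then says that $\Psi(y)$ holds for all $y$.

**Suppose that there is no tiling.** A realization of the marker in an $\mathbf L_T$-chain would yield a tiling through the elements $F_1^iF_2^jg$. So $\mathbf L_T$ and $\mathbf{MTL}+\mu$ have the same chains. By Lemma A.1, $\mathbf L_T$ is standard complete.

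**Suppose that there is a tiling.** Give each $n\ge1$ the tile at $(i,j)$, where $2^i$ and $3^j$ are the largest powers of $2$ and $3$ dividing $n$. Let $\chi_t(n)$ be $1$ if this tile is $t$, and $0$ otherwise. Define

$$h_i(n)=in\quad(i=1,2,3),\qquad h_{2t+2}(n)=(t+3)n,\qquad h_{2t+3}(n)=(t+3)n+\chi_t(n).$$

These functions are nondecreasing, and $h_1\le\dots\le h_r$. On the chain

$$1>m_1>\dots>m_r>g_1>g_2>\dots>e_2>\dots>e_{2r}>d_1>d_2>\dots>0$$

put $m_im_j=e_{i+j}$ and $m_ig_n=g_nm_i=d_{h_i(n)}$. Let all other products of elements below $1$ be $0$.

This product is monotone. It is associative because all products of three elements below $1$ are $0$. It is residuated because every nonempty subset has a maximum. So we have an **MTL**-chain.

The marker is realized exactly by the displayed $m_1,\dots,m_r$ together with any $g_n$. For these values $m_1<1$ is a gap, and $\mathrm{Dom}$ defines $\{g_n:n\ge1\}$. Moreover $F_1g_n=g_{2n}$ and $F_2g_n=g_{3n}$, and $P_t(g_n)$ holds iff $\chi_t(n)=1$. Hence this is an $\mathbf L_T$-chain, and it refutes $\mu$.

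By the first axiom, $\mu$ is valid in every dense $\mathbf L_T$-chain. So $\mathbf L_T$ is not standard complete.

Therefore $\mathbf L_T$ is standard complete iff the tiles admit no tiling. ∎
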